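\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Optimal Self-Similar Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary expansive homeomorphism we determine, up to the endpoints, all the factors of its self-similar hyperbolic metrics, allowing different factors on stable and unstable sets. We bound them in terms of entropy and dimension, sharply in every dimension. On a closed manifold we show that an ideal metric makes the homeomorphism affine, for a flat structure on an open dense set. If in addition the non-wandering set has an interior point, then the homeomorphism is mixing and the singular set has codimension at least two. Neither smoothness nor canonical coordinates are assumed.
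\end{abstract}

\section{Introduction}

Let $f$ be a homeomorphism of a compact metric space $(M,\rho)$. A number $\epsilon>0$ is an \emph{expansive constant} if $\rho(f^i(x),f^i(y))\leq\epsilon$ for all $i\in\Z$ forces $x=y$, and $f$ is \emph{expansive} if it has one. Requiring the inequality only for $i\geq0$, or only for $i\leq 0$, defines the local stable set $W^s_\epsilon(x)$ and the local unstable set $W^u_\epsilon(x)$.

Building on the metrics of Fried \cite{Fried} and Fathi \cite{Fa}, Artigue proved in \cite[Theorem 2.3]{Ar} that every expansive homeomorphism has a \emph{self-similar} metric. This is a compatible metric $d$ such that, for some $\lambda>1$ and all nearby $x,y$,
\[
 \max\{d(f(x),f(y)),d(f^{-1}(x),f^{-1}(y))\}=\lambda d(x,y).
\]
That theorem does not say which $\lambda$ occur. If $h$ denotes the usual topological entropy (half of the one in \cite{Ar}) and $\dim M>0$, then Fathi's inequality gives $\lambda\leq e^{2h/\dim M}$. This upper bound is called the \emph{ideal expanding factor} in \cite{Ar}. In this paper we find the range of $\lambda$ and we study the homeomorphisms that reach the ideal value. As in the asymptotically homothetic metrics of Dovbysh \cite{Dov}, we allow two factors, $\lambda_s$ on stable sets and $\lambda_u$ on unstable sets.

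In \S\ref{secFactors} we define two conjugacy invariants $\Lambda_s,\Lambda_u\in(1,\infty]$ by counting steps of chains in stable and unstable sets. Theorem \ref{thmRange} states that there is a self-similar metric with factors $(\lambda_s,\lambda_u)$ whenever
\[
 1<\lambda_s<\Lambda_s\quad\text{and}\quad 1<\lambda_u<\Lambda_u,
\]
and that there is none if $\lambda_s>\Lambda_s$ or $\lambda_u>\Lambda_u$. The endpoints are attained in some examples and not in others. The invariants are modeled on Nekrashevych's lower critical exponents for the leaves of a Smale space \cite{Ne} and on the combinatorial expansion factor of Bonk and Meyer \cite{BM}. Optimal asymptotic rates under canonical coordinates were studied in \cite{Dov}.

In \S\ref{secDim}, Theorem \ref{thmDim}, we prove that
\[
 \dim M\leq\left\lfloor\frac h{\log\Lambda_s}\right\rfloor+\left\lfloor\frac h{\log\Lambda_u}\right\rfloor .
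\]
For a single factor this gives $\lambda\leq e^{h/\lceil\dim M/2\rceil}$, which is sharp in every dimension. Thus the ideal factor is never reached on a space of odd dimension.

The main results concern \emph{ideal} metrics, those with
\[
 \dim M=\frac h{\log\lambda_s}+\frac h{\log\lambda_u},
\]
on a closed connected topological manifold. In \S\ref{secFlat}, Theorem \ref{thmFlat}, we show that in this case there is an open, dense and invariant set $O$ with a flat structure, locally modeled on $\R^k\times\R^l$, in which
\[
 f(a,b)=(\lambda_uAa+a_0,\ \lambda_s^{-1}Bb+b_0),\qquad A,B\text{ orthogonal}.
\]
In \S\ref{secTrans}, Theorem \ref{thmTrans}, we assume in addition that the non-wandering set $\Omega(f)$ has an interior point. We prove that $\dim(M\setminus O)\leq\dim M-2$, that the flat volume is finite, and that it normalizes to a mixing measure of maximal entropy. So $f$ is a higher dimensional pseudo-Anosov map. Products of pseudo-Anosov maps show that the codimension cannot be improved. We do not know whether the assumption on $\Omega(f)$ is needed.

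Let us compare with earlier work. In \cite[\S3.4]{Ar} it is assumed that the factor is ideal for $f|_{\Omega(f)}$, which implies the hypotheses of Theorem \ref{thmTrans}. The conclusion there is that $\Omega(f)$ has an interior point. Transitivity and the equality of the stable and unstable dimensions are obtained only for axiom A diffeomorphisms. The finer dimension theory of self-similar metrics in \cite{Ge} requires canonical coordinates. On surfaces, expansive homeomorphisms are pseudo-Anosov by the theorem of Hiraide and Lewowicz \cite{Hi,Le}. In higher dimensions, Artigue, Brum and Potrie \cite{ABP} obtained a topological product structure on an open dense set, assuming that topologically hyperbolic periodic points are dense.

The idea of finding a Euclidean tangent space when the metric and topological dimensions agree is due to Bonk and Kleiner \cite{BK}; see \cite{Yin} for a related characterization of Latt\`es maps. In our setting no Ahlfors regularity and no product structure are given. We make up for them with a topological crossing property of stable and unstable sets, Lemma \ref{lemCross}.

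\section{Self-similarity with two factors}
\label{secFactors}

Throughout, $f$ is an expansive homeomorphism of a compact metrizable space $M$. Every statement about unstable sets has a stable version, obtained by passing to $f^{-1}$.

\begin{df}
A compatible metric $d$ is \emph{self-similar with factors} $(\lambda_s,\lambda_u)$, where $\lambda_s,\lambda_u>1$, if there is $\xi>0$ such that
\begin{equation}\label{ecuSS}
 d(x,y)=\max\{\lambda_u^{-1}d(fx,fy),\ \lambda_s^{-1}d(f^{-1}x,f^{-1}y)\}
\end{equation}
whenever $d(x,y)\leq\xi$. We always rescale $d$ so that $\xi=1$.
\end{df}

\subsection{Stable and unstable parts of the metric}

Let $d$ be self-similar, let $d(x,y)\leq1$ and put $c_j=d(f^jx,f^jy)$. Define
\[
 u(x,y)=\inf\{\lambda_u^{-j}c_j: j\geq0,\ c_i\leq1\text{ for }0\leq i<j\}.
\]
Define $s(x,y)$ in the same way, using $c_{-j}$ and $\lambda_s$.

\begin{lem}\label{lemUS}
If $d(x,y)\leq1$ then:
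\begin{enumerate}
\item $d(x,y)=\max\{u(x,y),s(x,y)\}$;
\item $u(x,y)=0$ if and only if $y\in W^s_1(x)$;
\item if $j\geq0$ and $\lambda_u^ju(x,y)\leq1$, then $c_0,\dots,c_j\leq1$ and
\[
 u(f^jx,f^jy)=\lambda_u^ju(x,y),\qquad s(f^jx,f^jy)=\lambda_s^{-j}s(x,y).
\]
\end{enumerate}
\end{lem}

\begin{proof}
By (\ref{ecuSS}) the sequences in the definitions of $u$ and $s$ are non-increasing. This gives $u,s\leq d$, and it gives the two formulas in (3) as long as $c_0,\dots,c_j\leq1$. If $N\geq 0$ is the first index with $c_N>1$, then $u=\lambda_u^{-N}c_N>\lambda_u^{-N}$. If there is no such index, then $u=0$. This proves (2) and (3).

For (1), let $x\neq y$ and suppose that $c_1=\lambda_uc_0$. If $c_j=\lambda_uc_{j-1}\leq1$, then $\lambda_s^{-1}c_{j-1}<c_j$, and (\ref{ecuSS}) forces $c_{j+1}=\lambda_uc_j$. Hence $u=c_0$. Otherwise $c_{-1}=\lambda_sc_0$, and likewise $s=c_0$.
\end{proof}

Consequently, for $t\leq1/2$ we have $W^u_t(x)=\{y:d(x,y)\leq t,\ s(x,y)=0\}$, and $s$ vanishes on every pair of points of this set. Moreover, for $j\geq0$,
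\begin{equation}\label{ecuZoom}
 f^j\colon W^u_{t\lambda_u^{-j}}(x)\to W^u_t(f^jx)\ \text{ is onto and multiplies distances by }\lambda_u^j.
\end{equation}

\subsection{The set of factors}

Fix any compatible metric and an expansive constant $\epsilon$. For $j\geq0$ let
\[
 R_j=\{(x,y):f^jy\in W^u_\epsilon(f^jx)\}.
\]
Let $E_j\in[1,\infty]$ be the supremum of the integers $m$ such that every chain $x_0,\dots,x_m$ with all its steps $(x_{i-1},x_i)$ in $R_j$ has $(x_0,x_m)\in R_0$. Grouping the steps of a chain into blocks shows that $E_{i+j}\geq E_iE_j$. So we can define
\[
 \Lambda_u=\lim_{j\to\infty}E_j^{1/j}.
\]
Let $R'_j$ and $E'_j$ come from another metric and another constant. By expansivity and compactness there is $j_0$ with $R_{j_0}\subset R'_0$ and $R'_{j_0}\subset R_0$. Then $E'_{j+2j_0}\geq E_j$, and symmetrically. Thus $\Lambda_u$ is a conjugacy invariant. We define $\Lambda_s(f)=\Lambda_u(f^{-1})$.

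\begin{thm}\label{thmRange}
Let $f$ be an expansive homeomorphism of a compact metric space. Then $\Lambda_s,\Lambda_u>1$, and the following hold.
\begin{enumerate}
\item If $1<\lambda_s<\Lambda_s$ and $1<\lambda_u<\Lambda_u$, then $f$ has a self-similar metric with factors $(\lambda_s,\lambda_u)$.
\item If $f$ has a self-similar metric with factors $(\lambda_s,\lambda_u)$, then $\inf_j\lambda_u^{-j}E_j>0$. In particular $\lambda_u\leq\Lambda_u$, and likewise $\lambda_s\leq\Lambda_s$.
\end{enumerate}
Hence the supremum of the expanding factors in the sense of \cite{Ar} is $\min\{\Lambda_s,\Lambda_u\}$.
\end{thm}

\begin{proof}
For (2), compute $E_j$ with the given metric and $\epsilon=1/2$. By (\ref{ecuZoom}) and the triangle inequality, $E_j\geq\lfloor\lambda_u^j\rfloor$.

By \cite[Theorem 2.3]{Ar} there is a self-similar metric $d_0$ with factors $(\lambda,\lambda)$ for some $\lambda>1$. So $\Lambda_s,\Lambda_u>1$. In the rest of the proof $u$, $s$ and $E_j$ refer to $d_0$, with $\epsilon=1/2$.

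To prove (1), take $a,b>0$ with $\lambda_u<\lambda^a<\Lambda_u$ and $\lambda_s<\lambda^b<\Lambda_s$. Put $\varphi=\max\{u^a,s^b\}$ on pairs with $d_0\leq1$, and $\varphi=1$ on the other pairs.

\emph{Step 1. There are an integer $E\geq2$ and $t_0\in(0,1)$ such that, for $t\leq t_0$, a chain of at most $2E$ steps with $\varphi\leq t$ at each step has $\varphi\leq Et$ at its ends.}

Take $\mu\in(\lambda^a,\Lambda_u)$ and $j=\lceil\log_\mu(2E)\rceil$. For all large $E$ we have
\[
 E_j\geq2E\quad\text{and}\quad(2\lambda^{j+1})^a\leq E.
\]
Fix such an $E$. Suppose that there are chains $x_0,\dots,x_{2E}$ as in the statement, with $t\to0$ and $u(x_0,x_{2E})^a>Et$. Let $N$ be the first positive time with $d_0(f^Nx_0,f^Nx_{2E})>1$. Then $N\to\infty$ and $u(x_0,x_{2E})\leq\lambda^{1-N}$, so $t^{1/a}\leq\frac12\lambda^{-N-j}$. By Lemma \ref{lemUS}, consecutive points of the chain stay within $1/2$ of each other from time $0$ to time $N+j$. A limit of the chains $(f^Nx_i)_i$ therefore has $2E$ steps in $R_j$, and its ends are at distance at least $1$. This contradicts $E_j\geq2E$. The argument for $s$ is the same, and it also works for all large $E$.

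\emph{Step 2. There are a compatible metric $\rho$ and $C>0$ with $\varphi/C\leq\rho\leq\varphi$.}

We use a variant of Frink's argument \cite{Frink}. We claim that a chain with $\Sigma=\sum_i\varphi(x_{i-1},x_i)\leq t_0$ has $\varphi\leq E\Sigma$ at its ends. We induct on the number of steps, and we may assume that consecutive points are distinct. Lay out the steps as consecutive subintervals of $[0,\Sigma]$. For $i=1,\dots,E-1$ mark a step that contains $i\Sigma/E$. The unmarked steps form at most $E$ shorter chains, each with sum at most $\Sigma/E$. By induction each of them has $\varphi\leq\Sigma$ at its ends. Together with the marked steps this gives a chain of fewer than $2E$ steps with $\varphi\leq\Sigma$, and Step 1 proves the claim. Now let $\rho(x,y)$ be the infimum of $\Sigma$ over all chains from $x$ to $y$, and let $C=\max\{E,1/t_0\}$.

\emph{Step 3.} Following \cite{Ar}, put $w_i=\lambda_u^{-i}$ and $w_{-i}=\lambda_s^{-i}$ for $i\geq0$, and define the compatible metric
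\[
 d(x,y)=\max_{i\in\Z}w_i\,\rho(f^ix,f^iy).
\]
Fix $N$ with $(\lambda^a/\lambda_u)^N>C$ and $(\lambda^b/\lambda_s)^N>C$. Let $x\neq y$ be close enough. If $\varphi(x,y)=u(x,y)^a$, then
\[
 w_N\rho(f^Nx,f^Ny)\geq C^{-1}(\lambda^a/\lambda_u)^N\varphi(x,y)>\rho(x,y).
\]
Otherwise the same inequality holds at time $-N$. So the maximum is attained at some $i\neq0$. We have $\lambda_u^{-1}w_{i-1}\leq w_i$, with equality for $i\geq1$, and $\lambda_s^{-1}w_{i+1}\leq w_i$, with equality for $i\leq-1$. This gives (\ref{ecuSS}).
\end{proof}

\begin{ex}\label{exJordan}
For a hyperbolic toral automorphism, $1/E_j$ is comparable to the norm of $f^{-j}$ on the unstable subspace. Let $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and let $\beta>1$ be its expanding eigenvalue. For $L$ we get $\Lambda_s=\Lambda_u=\beta$, and the maximum norm in eigencoordinates attains both values. For $\left(\begin{smallmatrix}L&I\\0&L\end{smallmatrix}\right)$ on $T^4$, the number $E_j$ is comparable to $\beta^j/j$. So $\Lambda_u=\beta$ again, but this value is not attained.
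\end{ex}

\section{Entropy and dimension}
\label{secDim}

In this section $d$ is self-similar with factors $(\lambda_s,\lambda_u)$.

\subsection{Local form of the metric}

The functions $u$ and $s$ need not satisfy the triangle inequality. For a compact set $K$ with $\diam K\leq1$ and $x,y\in K$, let $u_K(x,y)$ be the infimum of $\sum_iu(x_{i-1},x_i)$ over the chains in $K$ from $x$ to $y$. Define $s_K$ similarly. These are pseudometrics. The next result extends the local form of \cite[\S4.2]{Ar} to systems without canonical coordinates.

\begin{prop}\label{propLocal}
There are $r_0\in(0,1/4]$ and $C,\theta>0$ such that, if $\diam K\leq r_0$, then on $K\times K$
\[
 u_K\leq u\leq u_K+Cu_K^{1+\theta}\leq2u_K,
\]
and the same holds for $s$.
\end{prop}

\begin{proof}
Take $\theta>0$ with $\lambda_s\geq\lambda_u^\theta$ and $\lambda_u\geq\lambda_s^\theta$. Put
\[
 C_0=(4\max\{\lambda_s,\lambda_u\})^{1+\theta},\qquad C=\frac{2^{1+\theta}C_0}{1-2^{-\theta}},
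\]
and take $r_0\leq1/4$ with $Cr_0^\theta\leq1$. Consider a chain in $K$ from $x$ to $y$ with $\Sigma=\sum_i u(x_{i-1},x_i)$.

First suppose that it has at most three steps. We claim that
\begin{equation}\label{ecuThree}
 u(x,y)\leq\Sigma+C_0\Sigma^{1+\theta}.
\end{equation}
This is clear if $\Sigma>1/4$. If $\lambda_u^j\Sigma\leq1/4$, then Lemma \ref{lemUS} gives
\[
 d(f^ix,f^iy)\leq\lambda_u^i\Sigma+\tfrac34\lambda_s^{-i}\leq1\qquad(0\leq i\leq j).
\]
Hence $u(x,y)\leq\Sigma+\lambda_u^{-j(1+\theta)}$. Taking the largest such $j$, or $j\to\infty$ if $\Sigma=0$, proves (\ref{ecuThree}).

Now we prove $u(x,y)\leq\Sigma+C\Sigma^{1+\theta}$ for all chains, by induction on the number of steps. We may assume that $\Sigma\leq r_0$. Remove one step so that the two remaining chains have sums at most $\Sigma/2$, and replace each of these by a single step. By induction the new chain has sum $\Sigma'\leq\Sigma+2^{-\theta}C\Sigma^{1+\theta}\leq2\Sigma$. By (\ref{ecuThree}),
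\[
 u(x,y)\leq\Sigma+(2^{-\theta}C+2^{1+\theta}C_0)\Sigma^{1+\theta}=\Sigma+C\Sigma^{1+\theta}.
\]
The result follows by taking the infimum over chains.
\end{proof}

For $K$ as in the proposition, let $X_K$ and $Y_K$ be the compact metric spaces obtained from $u_K$ and $s_K$ by identifying points at distance zero. Denote the projections by $\pi\colon K\to X_K$ and $\sigma\colon K\to Y_K$. Then $\pi(x)=\pi(y)$ if and only if $u(x,y)=0$, and
\begin{equation}\label{ecuEmb}
 d/2\leq\max\{u_K,s_K\}\leq d.
\end{equation}
So $(\pi,\sigma)$ is a bi-Lipschitz embedding of $K$ into $X_K\times Y_K$.

\subsection{The dimension bound}

By \emph{upper capacity} we mean upper box dimension. It is at least the topological dimension. For this and the other facts of dimension theory that we use, see \cite{HW}.

\begin{thm}\label{thmDim}
The upper capacities of $X_K$ and $Y_K$ are at most $h/\log\lambda_u$ and $h/\log\lambda_s$, respectively. Moreover,
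\[
 \dim M\leq\left\lfloor\frac h{\log\Lambda_s}\right\rfloor+\left\lfloor\frac h{\log\Lambda_u}\right\rfloor
 \leq\left\lfloor\frac h{\log\lambda_s}\right\rfloor+\left\lfloor\frac h{\log\lambda_u}\right\rfloor .
\]
\end{thm}

\begin{proof}
We can cover $M$ by at most $e^{jh+o(j)}$ sets whose iterates at times $0,\dots,j$ have diameter at most $1$. On each of them $u\leq\lambda_u^{-j}$. This bounds the upper capacity of $X_K$, and $Y_K$ is analogous.

Topological dimension is an integer, so (\ref{ecuEmb}) and the product theorem give
\[
 \dim K\leq\lfloor h/\log\lambda_s\rfloor+\lfloor h/\log\lambda_u\rfloor.
\]
By the sum theorem the same bound holds for $M$. Finally, by Theorem \ref{thmRange} we may let the factors increase to $\Lambda_s$ and $\Lambda_u$, and the floor function is right continuous.
\end{proof}

\begin{ex}
If $\lambda_s=\lambda_u=\lambda$, the theorem gives $\lceil\dim M/2\rceil\log\lambda\leq h$. The product of $m$ copies of the automorphism $L$ of Example \ref{exJordan} gives equality in dimension $2m$.

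For dimension $2m-1$, replace one copy by the standard derived from Anosov attractor of $L$, which has dimension one and entropy $\log\beta$. Its unstable leaves are expanded by exactly $\beta$ when measured across the linear stable foliation, so $\Lambda_u=\beta$. Its local stable sets are totally disconnected, so $\Lambda_s=\infty$: otherwise finer and finer chains would accumulate on a non-trivial continuum in a local stable set. By Theorem \ref{thmRange}, the product has every $\lambda\in(1,\beta)$ as an expanding factor, and $\beta=e^{h/m}$.
\end{ex}

\begin{df}
A self-similar metric is \emph{ideal} if $\dim M=h/\log\lambda_s+h/\log\lambda_u$.
\end{df}

If $d$ is ideal and $\dim M>0$, then Theorem \ref{thmDim} shows that
\[
 k=h/\log\lambda_u\quad\text{and}\quad l=h/\log\lambda_s
\]
are positive integers, and that $\dim X_K\leq k$ and $\dim Y_K\leq l$.

\section{Flat coordinates}
\label{secFlat}

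From now on $M$ is a closed connected topological manifold of dimension $n=k+l>0$, and $d$ is ideal. We put $r=r_0/10$.

For a compact metric space $A$, let $w(A)$ be the infimum of the meshes of the finite open covers of $A$ of multiplicity at most $k$. This is the Urysohn $(k-1)$-width. It is monotone under inclusion, and it is positive exactly when $\dim A\geq k$. It is also upper semicontinuous under Gromov--Hausdorff convergence, because a finite cover can be shrunk to a closed cover and then thickened without increasing its multiplicity.

\subsection{Crossing of stable and unstable sets}

\begin{lem}\label{lemCross}
There is $\delta>0$ with the following property. Let $x\in M$ and $W=W^u_r(x)$, and let $g\colon W\to M$ be continuous with $d(g(y),y)<\delta$ for all $y\in W$. Then:
\begin{enumerate}
\item $u(x,g(y))=0$ for some $y\in W$;
\item $g$ does not factor continuously through a finite simplicial complex of dimension less than $k$.
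\end{enumerate}
\end{lem}

\begin{proof}
Since $M$ is a compact Euclidean neighborhood retract, there is $\delta\in(0,r/4)$ such that any two $\delta$-close maps into $M$ are joined by a homotopy whose tracks have diameter less than $r/4$. Let $K=\bar B(x,r_0/2)$, $X=X_K$ and $Y=Y_K$.

Suppose that (1) or (2) fails. Since $M$ and finite complexes are absolute neighborhood retracts, $g$ extends to a compact neighborhood $W'\subset B(x,2r)$ of $W$ in such a way that it is still $\delta$-close to the inclusion, and either $\pi(x)\notin\pi g(W')$ or $g$ still factors through a complex of dimension less than $k$.

Take open neighborhoods $V\subset B(\pi x,r/4)$ of $\pi(x)$ in $X$ and $V'\subset B(\sigma x,r/4)$ of $\sigma(x)$ in $Y$. Define
\begin{align*}
 T&=\{y\in K:u_K(x,y)\leq r/2,\ \sigma(y)\in\overline{V'}\},\\
 T_0&=\{y\in T:u_K(x,y)=r/2\},\qquad T_1=\{y\in T:\sigma(y)\notin V'\}.
\end{align*}
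By (\ref{ecuEmb}), $T\subset\bar B(x,r)$. As $V'$ shrinks, $T$ decreases to a subset of $W$, so we can assume that $T\subset W'$. If (1) fails, we also take $V$ disjoint from $\pi g(W')$. The sets
\[
 G=\pi^{-1}(V)\cap\sigma^{-1}(V')\ \subset\ G'=T\setminus(T_0\cup T_1)
\]
are open neighborhoods of $x$ in $M$.

We use \v Cech cohomology with coefficients in $\Z/2$; see \cite{Br}. Through $(\pi,\sigma)$, the set $G$ is a closed subset of $V\times V'$. Consider
\[
 H^k_c(V)\otimes H^l_c(V')\longrightarrow H^n_c(V\times V')\longrightarrow H^n_c(G)\longrightarrow H^n_c(G').
\]
The first map is onto by the K\"unneth formula, because $\dim V\leq k$ and $\dim V'\leq l$. The second is onto because $(V\times V')\setminus G$ has dimension at most $n$, so its $H^{n+1}_c$ vanishes. The third is non-zero, since by Poincar\'e duality it is $H_0(G)\to H_0(G')$. Hence there are $\alpha\in H^k(X,X\setminus V)$ and $\alpha'\in H^l(Y,Y\setminus V')$ with
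\[
 \pi^*\alpha\smile\sigma^*\alpha'\neq0\quad\text{in }H^n(T,T_0\cup T_1)=H^n_c(G').
\]
In particular $\pi^*\alpha\neq0$ in $H^k(T,T_0)$.

The homotopy from the inclusion of $T$ to $g|_T$ stays in $K$, and it keeps $T_0$ at $u_K$-distance more than $r/4$ from $x$. So $\pi$ and $\pi g$ are homotopic as maps of pairs $(T,T_0)\to(X,X\setminus V)$, and $(\pi g)^*\alpha\neq0$. But $\pi g$ either sends $T$ into $X\setminus V$ or factors through a compact pair of dimension less than $k$. In both cases $(\pi g)^*\alpha=0$, a contradiction.
\end{proof}

A \emph{flat unstable disc} is a set $D\subset M$ that is isometric to a closed ball of a $k$-dimensional normed space and such that $s=0$ on $D\times D$.

\begin{cor}\label{corCross}
There are $\epsilon_1,\delta_1>0$ such that for all $x\in M$:
\begin{enumerate}
\item $w(W^u_t(x))\geq\epsilon_1t$ for $0<t\leq r$;
\item if $W^u_r(x)$ lies in the open $\delta_1$-neighborhood of a flat unstable disc $D$, then $u(x,z)=0$ for some $z\in D$.
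\end{enumerate}
\end{cor}

\begin{proof}
Embed $M$ as a neighborhood retract of a Euclidean space. Suppose that $W^u_r(x)$ has an open cover of multiplicity at most $k$ and of small mesh. Map $W^u_r(x)$ to the nerve by a partition of unity. Send each vertex to a point of the corresponding set, extend linearly, and retract to $M$. If the mesh is below a constant independent of $x$, the composition contradicts Lemma \ref{lemCross}(2). This proves (1) for $t=r$, and (\ref{ecuZoom}) gives the other values of $t$.

For (2), the coordinates of $D$ in an Auerbach basis are $1$-Lipschitz. Extend them to $1$-Lipschitz functions on $M$ and compose with the radial retraction onto the ball. We get a $2k$-Lipschitz retraction $g\colon M\to D$. Apply Lemma \ref{lemCross}(1) to it, with $\delta_1=\delta/(2k+1)$.
\end{proof}

\subsection{Flat tangent spaces}

We write $\HH^k$ for Hausdorff measure and $\HH^k_\infty$ for Hausdorff content, that is, the infimum of $\sum(\diam U_i)^k$ over all countable covers. We need three known results.
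\begin{itemize}
\item[(W)] There is $c_k$ such that $w(A)\leq c_k\HH^k_\infty(A)^{1/k}$ for every compact metric space $A$ \cite{LLNR}.
\item[(R)] Let $Z$ be a compact metric space with $\dim Z=k$ and $\HH^k(Z)<\infty$. If $\liminf_{t\to0}t^{-k}\HH^k(B(z,t))>0$ for almost every $z$, then $Z$ contains a $k$-rectifiable set of positive measure \cite[Theorem 1.1]{DL}.
\item[(K)] Such a rectifiable set contains the image of a bi-Lipschitz map $\psi$ defined on a compact set $F\subset\R^k$ of positive measure. For almost every $e\in F$ there is a norm such that $d(\psi(v),\psi(v'))=\|v-v'\|+o(|v-e|+|v'-e|)$ for $v,v'\in F$ \cite{Ki}.
\end{itemize}

\begin{prop}\label{propTangent}
Let $(A,\rho)$ be a compact metric space of upper capacity at most $k$. Let $a_0\in A$ and $\epsilon,t_0>0$, and suppose that $w(\bar B(a,t))\geq\epsilon t$ for all $a\in B(a_0,t_0)$ and $0<t\leq t_0$. Then there are $a_j\in B(a_0,t_0)$ and $t_j\to0$ such that $(A,\rho/t_j,a_j)$ converges to a $k$-dimensional normed space in the pointed Gromov--Hausdorff sense.
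\end{prop}

\begin{proof}
Let $A_j$ be a maximal $10^{-j}$-separated subset of $A$. To each point of $A_{j+1}$ assign a nearest point of $A_j$ as its parent. For $y\in A_j$, let $Q(y)$ be the compact set of limits of the infinite lines of descent starting at $y$. (Points of different levels are regarded as different vertices.) Then $Q(y)$ is the union of the sets $Q$ of the children of $y$, and
\[
 B(y,10^{-j}/4)\subset Q(y)\subset\bar B(y,2\cdot10^{-j}).
\]
To see the first inclusion, note that by K\"onig's lemma every point $a$ is the limit of some line of descent. Its vertex at level $j+1$ is within $10^{-j}/9$ of $a$. If $\rho(a,y)<10^{-j}/4$, that vertex is a child of $y$.

Fix a vertex $y_0$ of high level with $Q(y_0)$ close to $a_0$, and consider only its descendants. Put $m(y)=\HH^k_\infty(Q(y))$. By (W) there is $c>0$ such that, at level $j$,
\[
 c\,10^{-jk}\leq m(y)\leq4^k10^{-jk}.
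\]
Let $m_i(y)$ be the sum of $m$ over the descendants of $y$ that lie $i$ levels below it. By subadditivity of the content, $m_i(y)$ is non-decreasing in $i$. By the bound on the capacity, $m_i(y_0)$ grows subexponentially.

It follows that for every $N$ there are descendants $y$ of arbitrarily high level $j$ with $m_N(y)\leq2m(y)$. Indeed, otherwise $m_{i+N}(y_0)\geq2m_i(y_0)$ for all large $i$. For such a $y$ and each $i\leq N$, the space $(Q(y),10^j\rho)$ is covered by at most $C'10^{ik}$ sets of diameter at most $4\cdot10^{-i}$, where $C'=2\cdot4^k/c$.

Let $N\to\infty$ and $j\to\infty$. By Gromov's compactness theorem, a subsequence of these spaces, pointed at $y$, converges to a compact pointed space $(Z,z_0)$ with $\HH^k(Z)<\infty$. By semicontinuity of $w$ and by (W), there is $c'>0$ such that
\begin{equation}\label{ecuLower}
 w(\bar B(z,t))\geq\epsilon t,\qquad\HH^k(\bar B(z,t))\geq c't^k
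\end{equation}
for $z\in B(z_0,1/8)$ and $0<t<1/8$.

Choose $\tau\in(0,1/8)$ such that the sphere of radius $\tau$ about $z_0$ is null. The ball $\bar B(z_0,\tau)$ has positive width and finite measure, so it has dimension $k$, and (R) applies to it. Take $\psi$ and $F$ from (K). Choose a Lebesgue density point $e$ of $F$ such that the expansion in (K) holds at $e$, the point $z=\psi(e)$ lies in $B(z_0,\tau)$, and
\[
 \HH^k(B(z,t)\setminus\psi(F))=o(t^k).
\]
The last condition holds almost everywhere by \cite[2.10.19]{Fe}. Together with (\ref{ecuLower}), it shows that every point of $B(z,t)$ is within $o(t)$ of $\psi(F)$. Hence the rescalings of $Z$ at $z$ converge to $(\R^k,\|\cdot\|)$. Small balls about $z$ are limits of rescaled balls of $A$, so a diagonal argument finishes the proof.
\end{proof}

\subsection{The flat structure}

\begin{df}
An \emph{unstable coordinate} on an open set $U$ of diameter at most $r_0$ is a map $p$ from $U$ to a $k$-dimensional normed space such that, for some constant $C'$ and all $y,z\in U$,
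\[
 \bigl|\,\|p(y)-p(z)\|-u(y,z)\bigr|\leq C'u(y,z)^{1+\theta}.
\]
\emph{Stable coordinates} are defined with $l$ and $s$. The \emph{regular set} $O$ consists of the points that have a neighborhood with both kinds of coordinates.
\end{df}

If $p$ is an unstable coordinate near $f^j(x)$, where $j\in\Z$, then $\lambda_u^{-j}p\circ f^j$ is one near $x$. So $O$ is open and invariant.

\begin{lem}\label{lemCoord}
Let $U$ be open and let $D$ be a flat unstable disc, with $\diam(U\cup D)\leq r_0$. Suppose that for each $y\in U$ there is $p(y)\in D$ with $u(y,p(y))=0$. Then $p$, followed by the isometry from $D$ to a normed ball, is an unstable coordinate on $U$.
\end{lem}

\begin{proof}
Let $K=\overline U\cup D$ and $v=u_K(y,z)=u_K(p(y),p(z))$. By Proposition \ref{propLocal}, both $u(y,z)$ and $d(p(y),p(z))=u(p(y),p(z))$ lie in $[v,v+Cv^{1+\theta}]$.
\end{proof}

\begin{prop}\label{propDense}
The regular set is dense.
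\end{prop}

\begin{proof}
By symmetry it is enough to find an unstable coordinate somewhere in a given non-empty open set $U$. Take $x\in U$, $K=\bar B(x,r_0/2)$ and $t_0\leq r$ with $\bar B(x,8t_0)\subset U\cap\inte K$. Define
\[
 G=\{y\in K:u_K(x,y)<3t_0,\ s_K(x,y)<3t_0\},\qquad A=\overline{\pi(G)}\subset X_K.
\]
By (\ref{ecuEmb}), $G\subset B(x,6t_0)$, so $G$ is open in $M$. Since $\sigma$ is constant on small unstable sets,
\begin{equation}\label{ecuInside}
 W^u_t(y)\subset G\quad\text{if }y\in G,\ u_K(x,y)<2t_0\text{ and }t\leq t_0.
\end{equation}
On such a set $W^u_t(y)$ we have $d/2\leq u_K\leq d$. By Corollary \ref{corCross}(1) and the density of $\pi(G)$ in $A$, every closed ball of $A$ with center in $B(\pi x,t_0)$ and radius $t\leq t_0$ has width at least $\epsilon_1t/4$. By Theorem \ref{thmDim}, the upper capacity of $A$ is at most $k$.

So Proposition \ref{propTangent} applies to $A$. A normed space is isometric to its rescalings, so we can take $t_j=\lambda_u^{-N_j}$ with integers $N_j\to\infty$. Moving the base points slightly, we can take $a_j=\pi(x_j)$ with $x_j\in G$ and $u_K(x,x_j)<t_0$. Put
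\[
 S_j=\{y\in G:u_K(x_j,y)\leq2rt_j\},\qquad U_j=\{y\in G:u_K(x_j,y)<rt_j\}.
\]
By Lemma \ref{lemUS} and Proposition \ref{propLocal}, uniformly for $y,z\in S_j$,
\[
 d(f^{N_j}y,f^{N_j}z)=\max\{u(y,z)/t_j,\ \lambda_s^{-N_j}s(y,z)\}=u_K(y,z)/t_j+o(1).
\]
Hence, along a subsequence, the sets $f^{N_j}(S_j)$ converge in the Hausdorff distance to a compact set $D\subset M$ that is isometric to a normed ball of radius $2r$. Points of $S_j$ stay within $1$ of each other from time $0$ to time $N_j$. So points of $D$ do so at all negative times, and $D$ is a flat unstable disc.

Fix a large $j$. For $y\in U_j$, (\ref{ecuZoom}) and (\ref{ecuInside}) give
\[
 W^u_r(f^{N_j}y)=f^{N_j}(W^u_{rt_j}(y))\subset f^{N_j}(S_j),
\]
and the last set lies in the $\delta_1$-neighborhood of $D$. By Corollary \ref{corCross}(2) and Lemma \ref{lemCoord}, the open set $f^{N_j}(U_j)$ has an unstable coordinate. Therefore so does a neighborhood of $x_j\in U$.
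\end{proof}

\begin{thm}\label{thmFlat}
Let $f$ be an expansive homeomorphism of a closed connected manifold of positive dimension, with an ideal self-similar metric. Then the regular set $O$ is open, dense and invariant. It has an atlas with values in $\R^k\times\R^l$ such that:
\begin{enumerate}
\item the changes of charts are locally pairs of Euclidean isometries of the two factors;
\item the local unstable and stable sets are locally the plaques $\R^k\times\{b\}$ and $\{a\}\times\R^l$;
\item in the charts, $f$ is locally $(a,b)\mapsto(\lambda_uAa+a_0,\lambda_s^{-1}Bb+b_0)$ with $A$ and $B$ orthogonal.
\end{enumerate}
The flat volume is $f$-invariant, and it is comparable with $\HH^n$ on $O$.
\end{thm}

\begin{proof}
Let $p$ and $q$ be unstable and stable coordinates near a point of $O$. On a small neighborhood, $\|p(y)-p(z)\|$ is within a factor $2$ of $u(y,z)$, and $\|q(y)-q(z)\|$ is within a factor $2$ of $s(y,z)$. So $(p,q)$ is a bi-Lipschitz embedding there. It is open by invariance of domain, and (2) holds.

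Let $p'$ be another unstable coordinate near the same point. Locally $p$ and $p'$ have the same fibers. So $p'=\psi\circ p$, where $\psi$ is a homeomorphism between open subsets of $k$-dimensional normed spaces. The ratio $\|\psi(a)-\psi(a')\|/\|a-a'\|$ tends to $1$ uniformly as $\|a-a'\|\to0$. Thus $\psi$ and $\psi^{-1}$ preserve lengths of curves, and $\psi$ is locally an isometry. By Mankiewicz's theorem \cite{Ma}, an isometry between connected open subsets of normed spaces is the restriction of an affine isometry. So $\psi$ is locally an affine isometry, and the same holds for stable coordinates.

Give each normed space the Euclidean structure defined by the John ellipsoid of its unit ball. Linear isometries preserve these structures, which proves (1). Item (3) follows because $\lambda_u^{-1}p\circ f$ and $\lambda_sq\circ f$ are again coordinates. The Jacobian of $f$ is $\lambda_u^k\lambda_s^{-l}=e^he^{-h}=1$. Finally, by John's theorem $d$ is locally bi-Lipschitz to the flat metric, with a constant that depends only on $n$.
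\end{proof}

\section{Transitivity and the singular set}
\label{secTrans}

We keep the hypotheses of Theorem \ref{thmFlat}, and we put $G=O\cap\inte\Omega(f)$. This set is open and invariant.

\subsection{Periodic points}

\begin{lem}\label{lemPer}
Periodic points are dense in $G$. If $x\in G$ is periodic, then $W^u_r(x)$ is a flat unstable disc contained in $G$.
\end{lem}

\begin{proof}
Take coordinates $(p,q)$ that vanish at a point $x\in G$. For small $t$ consider the box $B_t=\{\|p\|\leq t,\ \|q\|\leq t\}\subset G$. Since $x$ is non-wandering, there are arbitrarily large $N$ with points $y\in B_{t/2}\cap f^{-N}(B_{t/2})$. For large $N$, the map $f^N$ sends the stable plaque $P^s$ of $y$ in $B_t$ into $B_{2t/3}$. By Brouwer's theorem there is $z\in P^s$ with $q(f^Nz)=q(z)$. Then $z$ and $f^Nz$ lie in $B_{2t/3}$ and in the same unstable plaque $P^u$ of $B_t$. The set $f^{-N}(P^u)$ is a very small unstable set through $z$, so it is contained in $P^u$. Hence $f^{-N}$ has a fixed point in $P^u$.

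Now suppose that $f^N(x)=x$. By the proof of Theorem \ref{thmFlat}, near $x$ we have $p\circ f^{-N}=\lambda_u^{-N}Ap$, where $A$ is a linear isometry of the norm. For $y,z\in W^u_t(x)$ with $t$ small, as $j\to\infty$,
\[
 d(y,z)=\lambda_u^{jN}u(f^{-jN}y,f^{-jN}z)=(1+o(1))\,\|p(y)-p(z)\|.
\]
So $p$ is an isometry near $x$ on the unstable plaque of $x$. For all small $t$, the set $W^u_t(x)$ is therefore a flat unstable disc in $G$. Apply (\ref{ecuZoom}) and the invariance of $G$.
\end{proof}

\begin{lem}\label{lemFinite}
Let $x\in M$ and $K=\bar B(x,r_0/2)$. There are finitely many flat unstable discs $D_1,\dots,D_m\subset G\cap K$ such that
\[
 \pi(\overline G\cap B(x,r))\subset\pi(D_1)\cup\dots\cup\pi(D_m).
\]
\end{lem}

\begin{proof}
Let $P$ be the set of periodic points in $G\cap B(x,r)$. The family of flat discs $\{W^u_r(y):y\in P\}$ is totally bounded in the Hausdorff distance, because $M$ is compact. Choose members $D_1,\dots,D_m$ such that every member lies in the open $\delta_1$-neighborhood of one of them. By Corollary \ref{corCross}(2), $\pi(P)$ is contained in the compact set $\bigcup_i\pi(D_i)$. Finally, $P$ is dense in $\overline G\cap B(x,r)$.
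\end{proof}

\begin{prop}\label{propCodim}
We have $\dim\partial G\leq n-2$.
\end{prop}

\begin{proof}
With the notation of Lemma \ref{lemFinite}, let $F=\partial G\cap\bar B(x,r/2)$. We claim that $\dim\pi(F)\leq k-1$.

Otherwise, by the sum theorem, some $\pi(F)\cap\pi(D_i)$ has dimension $k$. The map $\pi$ embeds $D_i$, and a $k$-dimensional subset of $\R^k$ has interior points. So there is a non-empty open subset $D'$ of the interior of the disc $D_i$ with $\pi(D')\subset\pi(F)$. Every point of $D'$ is then forward asymptotic to a point of $\partial G$.

Take $y\in D'\subset G$ and an unstable coordinate $p$ near $y$. Near $y$ the map $p$ is injective on $D'$, so by invariance of domain $p(D')$ contains a neighborhood of $p(y)$. Thus every point of $M$ near $y$ is forward asymptotic to a point of $D'$, and hence to a point of $\partial G$. By Lemma \ref{lemPer} one of these points is a periodic point of $G$. Since $\partial G$ is closed and invariant, that periodic point lies in $\partial G$. This is impossible because $G$ is open, and the claim follows.

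Likewise $\dim\sigma(F)\leq l-1$. Since $F$ embeds in $\pi(F)\times\sigma(F)$, we get $\dim F\leq n-2$. Finitely many such sets $F$ cover $\partial G$.
\end{proof}

\subsection{Mixing}

\begin{thm}\label{thmTrans}
Let $f$ be an expansive homeomorphism of a closed connected manifold of dimension $n>0$, with an ideal self-similar metric. The following are equivalent:
\begin{enumerate}
\item $\Omega(f)$ has non-empty interior;
\item $\HH^n(M)<\infty$;
\item $f$ is topologically mixing.
\end{enumerate}
If they hold, then $O$ is connected, $\dim(M\setminus O)\leq n-2$, periodic points are dense, and the normalized flat volume is a mixing measure of maximal entropy.
\end{thm}

\begin{proof}
Clearly (3) implies (1). If (2) holds, then the flat volume is a finite invariant measure of full support, and Poincar\'e recurrence gives (1).

Assume (1). Since $O$ is dense, $G\neq\emptyset$. A closed set of dimension at most $n-2$ does not separate a connected $n$-manifold. So $M\setminus\partial G$ is connected and dense, by Proposition \ref{propCodim}. The set $G$ is open and closed in it, hence $G=M\setminus\partial G$. It follows that $\Omega(f)=M$ and $O=G$. This proves the statements about $O$ and about periodic points.

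Now $\overline G=M$. By Lemma \ref{lemFinite} and its stable version, $(\pi,\sigma)$ embeds each ball $B(x,r)$ bi-Lipschitzly into a finite union of sets $\pi(D_i)\times\sigma(D'_{i'})$, where the $D'_{i'}$ are flat stable discs. Each of these products is a bi-Lipschitz image of an $n$-dimensional ball. This proves (2). Let $\mu$ be the normalized flat volume.

Take a finite Borel partition $\mathcal P$ of mesh less than $r/2$, and cover $M$ by finitely many balls $B(x,r/2)$. An atom of $\bigvee_{i=0}^jf^{-i}\mathcal P$ lies in one of the corresponding balls $B(x,r)$, and $u\leq\lambda_u^{-j}$ on it. By the same embedding, its measure is at most a constant times $\lambda_u^{-jk}=e^{-jh}$. So the entropy of $\mu$ is $h$.

For mixing we use Coud\`ene's form of the Hopf argument \cite{Co}. It says that an invertible probability preserving map of a metric space is mixing if every $L^2$ function that is constant along stable sets and along unstable sets, off a null set, is almost everywhere constant. By Fubini's theorem, such a function is almost everywhere constant in each small box of our atlas. It is then almost everywhere constant because $O$ is connected. So $\mu$ is mixing, and (3) follows since $\mu$ has full support.
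\end{proof}

\begin{rmk}
Suppose, as in \cite[\S3.4]{Ar}, that $d$ has a single factor $\lambda$ and that $\lambda$ is ideal for $f|_{\Omega(f)}$. The entropy of this restriction is $h$, so $\dim\Omega(f)=2h/\log\lambda\geq\dim M$. Hence $d$ is ideal and $\Omega(f)$ has an interior point. Theorems \ref{thmFlat} and \ref{thmTrans} apply, with $k=l=n/2$. In particular, transitivity and the equality of the two dimensions do not require axiom A or differentiability.
\end{rmk}

\begin{ex}
An expansive pseudo-Anosov map of a surface has an ideal metric, whose factors equal its dilatation \cite[\S\S2.1, 3.4]{Ar}. Take such a map with a singular point, and a product of copies of it with the maximum metric. This metric is ideal. At a point with a singular component, the local stable set is not a manifold. So $\dim(M\setminus O)=n-2$, and Theorem \ref{thmTrans} is sharp.
\end{ex}

Singularities disappear if $f$ has \emph{canonical coordinates}, that is, if for each $\epsilon>0$ the sets $W^s_\epsilon(y)$ and $W^u_\epsilon(z)$ meet whenever $y$ and $z$ are close enough.

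\begin{cor}
If the conditions of Theorem \ref{thmTrans} hold and $f$ has canonical coordinates, then $O=M$. Thus $f$ is an affine map of a closed flat manifold, and it is finitely covered by a toral automorphism that is conformal on its stable and unstable subspaces.
\end{cor}

\begin{proof}
Given $x\in M$, take a periodic point $z\in O$ close to $x$. For every $y$ near $x$, the set $W^s_r(y)$ meets the flat disc $W^u_r(z)$. By Lemma \ref{lemCoord} there is an unstable coordinate near $x$, and likewise a stable one. So $O=M$. The last assertion follows from Theorem \ref{thmFlat} and Bieberbach's theorem.
\end{proof}

\begin{rmk}
Theorem \ref{thmFlat} needs no recurrence, but our proof of Theorem \ref{thmTrans} starts from an interior point of $\Omega(f)$. We have not been able to decide whether a homeomorphism of a closed connected manifold with an ideal metric can have a nowhere dense non-wandering set. Such an example would be flat on an open dense set, and it would have infinite volume.
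\end{rmk}

\end{document}
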